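\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{thm-restate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}[section]
\newtheorem{remark}[claim]{Remark}

\newcommand{\EF}{\ensuremath{\mathrm{EF1}}}
\newcommand{\PO}{\ensuremath{\mathrm{PO}}}
\newcommand{\efpo}{\ensuremath{\mathrm{EF1}+\mathrm{PO}}}

\title{A Short Proof that EF1 and Pareto Optimality\\
Are Incompatible for Six Goods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chandramouleeswaran and Nimbhorkar proved that two agents with monotone
submodular valuations over six goods may have no allocation that is both
envy-free up to one good (\EF) and Pareto optimal (\PO). We give a simpler
proof, which replaces the enumeration of bundles by one pigeonhole argument on
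a $3\times3$ grid. Our instance keeps the additional features of theirs: the
valuations are unweighted coverage functions, they differ by a swap of two
items, and they also form a counterexample for chores.

We also shorten their proof that, for $\alpha>\frac34$, seven goods can rule
out $\alpha$-\efpo.
\end{abstract}

\section{Introduction}

When indivisible goods are shared, envy cannot always be avoided. The usual
fairness requirement is therefore \emph{envy-freeness up to one good} (\EF)
\cite{Bud11}, which can be met for all monotone valuations \cite{LMMS04}. The
usual efficiency requirement is \emph{Pareto optimality} (\PO). Caragiannis et
al.\ \cite{CKMPSW19} showed that the two can always be met together for
additive valuations, but not for subadditive ones, and they asked about the
submodular case.

The answer is negative. It was found in 2026, independently, by
Chandramouleeswaran and Nimbhorkar \cite{CN26} with six goods and by Mackenzie
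and Suzuki \cite{MS26} with eight. For two agents, six is the least possible
number \cite[Theorem~4]{CN26}.

\subsection{Our Contributions}

Our main contribution is a short proof of the six-good theorem
\cite[Theorem~1]{CN26}.

\begin{restatable}{theorem}{SixGoods}\label{thm:six}
There are two monotone submodular valuations on six goods for which no
allocation is \efpo. They can be chosen to be unweighted coverage valuations
that differ only by a swap of two goods.
\end{restatable}

The proof in \cite{CN26} lists the four minimal bundles of maximum value and
evaluates their complements. It then excludes the utility profile $(6,6)$ by a
case analysis and determines all \PO\ allocations. Our proof needs none of
these steps, because three of our goods are interchangeable. Some agent holds
at most one of the three, and it follows that some agent has value at most $8$
out of $11$. Pareto optimality then forces the other agent to cover everything.
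A bundle that does so is worth at least $9$ to the first agent after any
deletion.

The same instance is a counterexample for chores. Here too, the proof avoids
the classification of Pareto-optimal profiles used in
\cite[Appendix~B]{CN26}.

We also reprove the approximation bounds of \cite[Theorem~3]{CN26}.

\begin{restatable}{theorem}{Approx}\label{thm:approx}
For each $\alpha>\frac34$, there are two unweighted coverage valuations on
seven goods for which no allocation is $\alpha$-\efpo. On the other hand, two
agents with monotone submodular valuations over goods always have a
$\frac23$-\efpo\ allocation.
\end{restatable}

For the first statement, we use a simpler tie-breaking term, and we replace the
case analysis over deleted goods by a matching. The second statement is
included for completeness. Its proof is that of \cite{CN26}, with only the
opening step shortened.

\subsection{Closely Related Work}

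Both of our instances are modifications of instances in \cite{CN26}. The
six-good instance keeps their layout: three disjoint goods, a fourth good that
overlaps each of them, and a swapped pair. We make two changes. The overlaps
are doubled in size. Also, a swapped good that covered the private element of
one of the three disjoint goods now covers a new element instead. These changes
make the three goods interchangeable, at the price of a universe with $11$
elements in place of $7$.

The idea of comparing every allocation with one of two mirror-image allocations
is also from \cite{CN26}. Their family of $\mathrm{EF}k$ counterexamples has
interchangeable goods as well. For $k=1$ it uses $39$ elements, and it is
analysed through a binomial loss formula and its equality cases.

The eight-good instance of \cite{MS26} is given by two $4\times6$ tables of
values. Its proof checks submodularity and then tests \EF\ on all $24$ types of
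allocation. Teh \cite{Teh26} perturbs that instance to make all marginal values
positive, and verifies it in the same way. These two instances rule out even
weak Pareto optimality together with \EF, which the six-good instances do not.

\subsection{Further Related Work}

An \efpo\ allocation always exists for matroid-rank valuations \cite{BCIZ21}.
For subadditive valuations, \EF\ is compatible with a $\frac12$-approximation
of Pareto optimality \cite{BS26}. For chores, incompatibility under coverage
costs was shown earlier in \cite{HNW25}.

\subsection{Organization}

Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:six} contains
the whole proof of Theorem~\ref{thm:six}, and Section~\ref{sec:approx} proves
Theorem~\ref{thm:approx}. Chores are treated in Appendix~\ref{sec:chores}. No
proof relies on an outside result.

\section{Preliminaries}\label{sec:prelim}

There are two agents and a finite set $M$ of goods. Agent $i$ has a monotone
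valuation $v_i\colon2^M\to\mathbb R_{\ge0}$ with $v_i(\varnothing)=0$. We write
$S+g$ for $S\cup\{g\}$ and $S-g$ for $S\setminus\{g\}$.

A valuation $v$ is \emph{submodular} if $v(S)+v(T)\ge v(S\cup T)+v(S\cap T)$
for all $S,T\subseteq M$. Equivalently, the marginal value $v(S+g)-v(S)$ does
not increase as $S$ grows. In an \emph{unweighted coverage valuation}, each
good covers a subset of a finite universe, and $v(S)$ counts the elements
covered by $S$. Such a valuation is monotone and submodular, since the marginal
value of a good is the number of its elements not yet covered.

An \emph{allocation} is a partition $X=(X_1,X_2)$ of $M$. Its \emph{profile} is
$(v_1(X_1),v_2(X_2))$. It is $\alpha$-\EF\ if, for $\{i,j\}=\{1,2\}$, either
$X_j=\varnothing$ or $v_i(X_i)\ge\alpha\,v_i(X_j-g)$ for some $g\in X_j$. We
write \EF\ when $\alpha=1$. An allocation \emph{dominates} $X$ if it is at
least as good for both agents and strictly better for one. We call $X$ \PO\ if
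no allocation dominates it. By finiteness, every allocation is \PO\ or is
dominated by a \PO\ allocation.

\section{Nonexistence of \texorpdfstring{\efpo}{EF1+PO} Allocations with Six
Goods}\label{sec:six}

The universe has $11$ elements: the nine cells of a $3\times3$ grid, and two
extra points $e,e'$. Let $C$ be the set of six cells in the first two columns.
The goods are $r_1,r_2,r_3,q,a,b$, and Table~\ref{tab:six} shows what they
cover. We call the goods in $R=\{r_1,r_2,r_3\}$ \emph{rows}. Only rows cover
cells of the third column.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|}
\hline
Good & Covers for agent 1 & Covers for agent 2\\
\hline
$r_j$ & row $j$ of the grid & row $j$ of the grid\\
$q$ & $C$ & $C$\\
$a$ & $\{e,e'\}$ & $C\cup\{e\}$\\
$b$ & $C\cup\{e\}$ & $\{e,e'\}$\\
\hline
\end{tabular}
\caption{The six-good instance.}\label{tab:six}
\end{table}

Exchanging the two agents, and at the same time $a$ and $b$, leaves the
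instance unchanged.

\SixGoods*

\begin{proof}
We use the instance in Table~\ref{tab:six}.

\begin{claim}\label{clm:eight}
In every allocation, some agent has value at most $8$.
\end{claim}

\begin{proof}
By symmetry, assume that agent~1 holds at most one of the three rows. It then
misses at least two cells of the third column, so to reach $9$ it must cover
everything else. This takes one row, the good $a$ (for $e'$), and one of $q,b$
(for $C$). Agent~2 is left with two rows and at most one of $q,b$. Either good
adds just two elements to the six cells of these rows, so agent~2 has value at
most $8$.
\end{proof}

Let $X$ be \PO. By Claim~\ref{clm:eight} and symmetry, assume $v_1(X_1)\le8$.
The allocation $(\{q,a\},R+b)$ has profile $(8,11)$ and does not dominate $X$,
so $v_2(X_2)=11$. Thus $X_2$ contains $R$ (for the third column) and $b$ (for
$e'$).

After any one deletion, $X_2$ still contains either all three rows, or two rows
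and $b$. For agent~1, the former cover the nine cells of the grid, and the
latter cover eight cells and $e$. Hence $v_1(X_2-g)\ge9>v_1(X_1)$ for every
$g\in X_2$, and $X$ is not \EF.
\end{proof}

\section{\texorpdfstring{$\alpha$-\efpo}{alpha-EF1+PO} Allocations}
\label{sec:approx}

\Approx*

\subsection{Nonexistence for \texorpdfstring{$\alpha>\frac34$}{alpha > 3/4}}

Choose a positive integer $t$ with $3t+5<4\alpha t$ and $2t+5<3\alpha t$. The
goods are $q,a,b$ and the members of $P=\{p_1,p_2,p_3,p_4\}$. Each agent has
five \emph{heavy} and five \emph{light} sets of goods:
\[
\begin{array}{|c|c|c|}
\hline
 & \text{Heavy sets} & \text{Light sets}\\
\hline
\text{Agent 1} & \{p_1\},\ \{p_2\},\ \{a,p_3\},\ \{q,p_4\},\ \{q,b\}
  & \{a\},\ \text{and }\{q,p\}\text{ for }p\in P\\
\text{Agent 2} & \{p_1\},\ \{p_2\},\ \{b,p_4\},\ \{q,p_3\},\ \{q,a\}
  & \{b\},\ \text{and }\{q,p\}\text{ for }p\in P\\
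\hline
\end{array}
\]
An agent values a bundle at $t$ for each of its heavy sets that the bundle
meets, plus $1$ for each of its light sets that the bundle meets. This is an
unweighted coverage valuation: take $t$ elements per heavy set and one per
light set, each covered by the goods of that set. The instance is unchanged by
exchanging the agents, $a$ with $b$, and $p_3$ with $p_4$.

The heavy sets, and the bound $7$ below, are from \cite[Section~5.1]{CN26}. The
light sets replace the tie-breaking elements used there.

\begin{proof}[Proof of the first statement of Theorem~\ref{thm:approx}]
Let $X$ be \PO, and let $h_i$ count the heavy sets of agent $i$ that meet
$X_i$. We first show that $h_1+h_2\le7$. The singletons contribute exactly $2$,
so it suffices to see that one of the six pairs is missed. By symmetry, say
$q\in X_1$. If agent~2 meets both $\{q,p_3\}$ and $\{q,a\}$, then it holds
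$p_3$ and $a$, and agent~1 misses $\{a,p_3\}$.

We now drop the assumption on $q$, and use the symmetry to assume $h_1\le3$.

\emph{Case $h_2\le4$.} The allocation $A=(\{q,a\},P+b)$ has profile
$(3t+5,4t+5)$, so it is at least as good as $X$ for both agents. Hence $X$ has
the same profile, which means that $h_1=3$ and that both agents meet all their
light sets. So $a\in X_1$, $b\in X_2$, and all of $P$ goes to the agent without
$q$. Since $P\subseteq X_1$ would give $h_1\ge4$, we get $X=A$. The five goods
of $X_2=P+b$ lie in five different heavy sets of agent~1. Therefore, for every
$g\in X_2$,
\[
\alpha\,v_1(X_2-g)\ge4\alpha t>3t+5=v_1(X_1).
\]

\emph{Case $h_2=5$.} Now $h_1\le2$, and $X_2$ contains $p_1$, $p_2$, some
$y\in\{b,p_4\}$ and some $z\in\{q,a\}$. Match these four goods to distinct
heavy sets of agent~1 containing them: $p_1$ and $p_2$ to their singletons, $y$
to $\{q,y\}$, and $z$ to one of the two remaining pairs. (One of those pairs
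contains $a$, and the other contains $q$.) A deletion removes at most one
matched good, so for every $g\in X_2$,
\[
\alpha\,v_1(X_2-g)\ge3\alpha t>2t+5\ge v_1(X_1).
\]
In both cases $X$ is not $\alpha$-\EF.
\end{proof}

\subsection{Existence for \texorpdfstring{$\alpha=\frac23$}{alpha = 2/3}}

We follow \cite[Section~5.2]{CN26}, but do not order the \PO\ allocations.
Instead we choose one threshold per agent, in the manner of
\cite[Section~4]{Teh26}.

\begin{proof}[Proof of the second statement of Theorem~\ref{thm:approx}]
Say that agent $i$ \emph{complains} in $X$ if it violates the $\frac23$-\EF\
condition. By monotonicity, this gives $v_i(X_{3-i}-g)>\frac32v_i(X_i)$ for all
$g\in M$. Suppose that some agent complains in every \PO\ allocation. Each
agent $i$ then complains in some \PO\ allocation, namely one that gives the
other agent its maximum value.

Let $\tau_i$ be the largest value of agent $i$ in a \PO\ allocation in which it
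complains. Let $A$ be such an allocation attaining $\tau_1$, and $B$ one
attaining $\tau_2$. Call a set \emph{$i$-large} if agent $i$ values it above
$\tau_i$. \emph{No $1$-large set is disjoint from a $2$-large set}: otherwise
some \PO\ allocation would put both agents above their thresholds, and neither
would complain.

Put $D=A_2\cap B_1$, $S_1=A_2\setminus B_1$ and $S_2=B_1\setminus A_2$. Since
$v_1(A_2)>v_1(A_1)=\tau_1$, submodularity gives a good $g\in A_2$ for which
$A_1+g$ is $1$-large. Hence $v_2(A_2-g)\le\tau_2$. As
$B_1-g\subseteq S_2\cup(A_2-g)$,
\[
v_2(S_2)\ge v_2(B_1-g)-v_2(A_2-g)>\tfrac12\tau_2 .
\]
Symmetrically, $v_1(S_1)>\frac12\tau_1$.

Next, we split $D$ into $G$ and $H$ so that $S_1\cup G$ and $S_1\cup H$ are
both $1$-large. As $S_1\cup D=A_2$ is $1$-large, there is an inclusion-minimal
$G\subseteq D$ with $S_1\cup G$ $1$-large. Let $H=D\setminus G$. If
$G=\varnothing$, we are done. Otherwise, for $d\in G$, submodularity gives
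\[
v_1(S_1\cup H)\ge v_1(A_2-d)+v_1(S_1)-v_1(S_1\cup(G-d))
>\tfrac32\tau_1+\tfrac12\tau_1-\tau_1=\tau_1 .
\]

Finally, $v_2(S_2\cup G)+v_2(S_2\cup H)\ge v_2(B_1)+v_2(S_2)>2\tau_2$. So one
of $S_2\cup G$ and $S_2\cup H$ is $2$-large. It is disjoint from the $1$-large
set $S_1\cup H$ or $S_1\cup G$, respectively, which is a contradiction.
\end{proof}

\appendix

\section{Nonexistence of \texorpdfstring{\efpo}{EF1+PO} Allocations for
Chores}\label{sec:chores}

For chores, $v_i$ is a cost, and domination is defined with lower values
preferred. An allocation $X$ is \EF\ if, for $\{i,j\}=\{1,2\}$, either
$X_i=\varnothing$ or $v_i(X_i-c)\le v_i(X_j)$ for some $c\in X_i$.

\begin{theorem}\label{thm:chores}
If the functions of Table~\ref{tab:six} are read as costs, then no allocation
is \efpo.
\end{theorem}

\begin{proof}
We begin with the counterpart of Claim~\ref{clm:eight}.

\begin{claim}\label{clm:nine}
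In every allocation, some agent has cost at least $9$.
\end{claim}

\begin{proof}
By symmetry, assume that agent~2 holds at least two rows. Its cost is at least
$9$ if it also holds the third row, or $a$, or both $q$ and $b$. Otherwise
agent~1 holds a row, $a$, and one of $q,b$, and so has cost $9$.
\end{proof}

Let $X$ be \PO, and assume by symmetry that $v_2(X_2)\ge9$. The allocation
$(\{r_1,r_2\},\{r_3,q,a,b\})$ has costs $(6,9)$ and does not dominate $X$, so
$v_1(X_1)\le6$. Hence $X_1$ does not contain $b$, contains at most one of
$q,a$, and contains at most two rows.

Agent~2 thus holds $b$ and one of $q,a$, so it already covers $C\cup\{e,e'\}$.
If agent~1 held the other of $q,a$, handing it over would cost agent~2 nothing
and would strictly lower agent~1's cost. So $X_2\supseteq\{q,a,b\}$, and $X_1$
consists of at most two rows.

After any one deletion, $X_2$ retains two of $q,a,b$. Any two of these cost
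agent~2 at least $7$, whereas $v_2(X_1)\le6$. So $X$ is not \EF.
\end{proof}

\end{document}
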